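# Complete second-order sum rules for three-body charmed baryon decays with SU(3) flavor symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which linear relations among the ${\bf B_c}\to{\bf B_n}MM'$ widths follow from the $SU(3)$ flavor ($SU(3)_f$) symmetry when all partial waves, all resonances, both $H(6)$ and $H(\overline{15})$, and first-order symmetry breaking are kept. With $(\pi^0,\eta,\eta')$ and $(\Lambda,\Sigma^0)$ summed over, there are 130 widths and $K_S$–$K_L$ interference terms. We prove that they obey exactly 15 relations free of first-order breaking. Eight are cases of the master sum rule of Gavrilova, Grossman, Papiri and Schacht. The other seven are new, and arise because that rule holds separately for each number of $K_S$ mesons. They fix sums of $K_S$–$K_L$ rate differences, and eliminate the unmeasurable widths contained in five of the eight known rules. We also bound these differences from both sides by Cabibbo-suppressed widths alone.

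## I. INTRODUCTION

Many decays ${\bf B_c}\to{\bf B_n}MM'$ are now measured, where ${\bf B_c}=(\Xi_c^0,-\Xi_c^+,\Lambda_c^+)$, ${\bf B_n}$ is an octet baryon and $M^{(\prime)}$ is a pseudoscalar meson [1]. The data cover Cabibbo-favored (CF), Cabibbo-suppressed (CS) and doubly Cabibbo-suppressed (DCS) modes. BESIII has also begun to compare the $K_S$ and $K_L$ modes of $\Lambda_c^+$ [2], which differ through the CF–DCS interference [3–5].

Geng, Hsiao, Liu and Tsai [6] gave the first systematic numerical $SU(3)_f$ analysis of these decays, building on Ref. [7]. They took constant, non-resonant, $SU(3)_f$-symmetric amplitudes with an S-wave meson pair, and dropped $H(\overline{15})$. Later fits added the baryon spin structure [8] and $H(\overline{15})$ [9, 10], but kept the S-wave pair. This restriction matters. By isospin [11], the even partial waves of $\Lambda_c^+\to\Sigma^0\pi^+\pi^0$ contribute $\frac12{\cal B}(\Lambda_c^+\to\Sigma^-\pi^+\pi^+)\simeq0.9\%$ out of the observed $3.5\%$. The latest fit misses this mode by about ten standard deviations [10].

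It is therefore useful to know what the symmetry alone predicts. Many amplitude relations are known [7, 11–14], but they rarely give equalities between widths. Rate relations that survive first-order breaking were found for $D$ mesons in Ref. [15] and for two-body charmed baryon decays in Ref. [16]. The most general result is the master sum rule of Gavrilova, Grossman, Papiri and Schacht [17]. It states that in any $U$-spin system, with the CKM factors removed, the CF and DCS widths add up to the CS ones, up to second-order breaking. It gives eight relations for the present decays. Ref. [17] notes that its rules need not be complete. Moreover, five of the eight contain DCS widths, such as $\Gamma(\Lambda_c^+\to n\pi^+K^0)$, which cannot be separated from CF widths in the $K_S$ and $K_L$ final states.

In this paper we refine the master rule, obtain seven further relations, and show that $SU(3)_f$ gives no others among the observables defined below. Section II contains the derivations, Sec. III the comparison with data, and Sec. IV the conclusions.

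## II. FORMALISM

We neglect $V_{cb}V_{ub}$ and CP violation, including that of the neutral kaons. The effective Hamiltonian is then

$$
{\cal H}_{eff}=\frac{G_F}{\sqrt2}\sum_{q,q'=d,s}h_{qq'}\left(c_-O_-^{qq'}+c_+O_+^{qq'}\right),\qquad
O_\mp^{qq'}=\tfrac12\left[(\bar uq')(\bar qc)\mp(\bar qq')(\bar uc)\right],
\tag{1}
$$

with $h_{qq'}=V_{cq}V_{uq'}$. In terms of the Pauli matrices in the $(d,s)$ space, with $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$ and $t=\tan\theta_c$,

$$
h=\cos^2\theta_c\,(\sigma_--t\sigma_3-t^2\sigma_+)=R(\theta_c)\,\sigma_-R(\theta_c)^{-1},\qquad R(\theta)=e^{-i\theta\sigma_2}.
\tag{2}
$$

As in Ref. [17], we assume that the widths, including their phase space, can be expanded in the quark mass differences. We write $\epsilon\propto m_s-m_d$.

The charged hadrons form the $U$-spin doublets $(\Lambda_c^+,\Xi_c^+)$, $B^+=(p,\Sigma^+)$, $B^-=(\Sigma^-,\Xi^-)$ and $M^\pm=(K^\pm,\pi^\pm)$, while $\Xi_c^0$ is a singlet. The neutral light hadrons $B^0$ and $M^0$ form triplets and singlets. The meson triplet $(K^0,\pi_U,\bar K^0)$ has the flavor matrices $(\sigma_+,\sigma_3/\sqrt2,\sigma_-)$.

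Since $\pi_U$ and its baryon analog are not mass eigenstates, we always sum over $P^0=\pi^0,\eta,\eta'$ and over $Y^0=\Lambda,\Sigma^0$, as in Ref. [18]. The decays then fall into the eight systems of Table I. Conjugation means the exchange $d\leftrightarrow s$:

$$
\Lambda_c^+\leftrightarrow\Xi_c^+,\quad p\leftrightarrow\Sigma^+,\quad\Sigma^-\leftrightarrow\Xi^-,\quad n\leftrightarrow\Xi^0,\quad K^\pm\leftrightarrow\pi^\pm,\quad K^0\leftrightarrow\bar K^0 .
$$

It interchanges the CF and DCS modes.

**TABLE I.** Each system consists of the listed modes and their conjugates. $N_o$ counts the observables, and $N_r$ the relations free of first-order breaking.

| System | CF | CS | DCS | $N_o$ | $N_r$ |
|---|---|---|---|---|---|
| 1. $\Lambda_c^+\to B^+M^+M^-$ | $pK^-\pi^+$, $\Sigma^+\pi^+\pi^-$, $\Sigma^+K^+K^-$ | $p\pi^+\pi^-$, $pK^+K^-$, $\Sigma^+K^+\pi^-$ | $pK^+\pi^-$ | 14 | 1 |
| 2. $\Lambda_c^+\to B^-M^+M^+$ | $\Sigma^-\pi^+\pi^+$, $\Xi^-K^+\pi^+$ | $\Sigma^-K^+\pi^+$, $\Xi^-K^+K^+$ | $\Sigma^-K^+K^+$ | 10 | 1 |
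| 3. $\Xi_c^0\to B^0M^+M^-$ | $\Xi^0\pi^+\pi^-$, $\Xi^0K^+K^-$, $Y^0\pi^+K^-$ | $n\pi^+K^-$, $Y^0\pi^+\pi^-$ | conjugates of CF | 10 | 1 |
| 4. $\Xi_c^0\to B^+M^-M^0$ | $\Sigma^+\pi^-\bar K^0$, $pK^-\bar K^0$, $\Sigma^+K^-P^0$ | $p\pi^-\bar K^0$, $pK^-P^0$ | conjugates of CF | 12 | 2 |
| 5. $\Xi_c^0\to B^-M^+M^0$ | $\Sigma^-\pi^+\bar K^0$, $\Xi^-K^+\bar K^0$, $\Xi^-\pi^+P^0$ | $\Sigma^-K^+\bar K^0$, $\Sigma^-\pi^+P^0$ | conjugates of CF | 12 | 2 |
| 6. $\Lambda_c^+\to B^0M^+M^0$ | $n\pi^+\bar K^0$, $\Xi^0\pi^+K^0$, $Y^0K^+\bar K^0$, $\Xi^0K^+P^0$, $Y^0\pi^+P^0$ | $nK^+\bar K^0$, $\Xi^0K^+K^0$, $Y^0\pi^+K^0$, $n\pi^+P^0$, $Y^0K^+P^0$ | $n\pi^+K^0$, $Y^0K^+K^0$, $nK^+P^0$ | 30 | 2 |
| 7. $\Lambda_c^+\to B^+M^0M^0$ | $\Sigma^+P^0P^0$, $p\bar K^0P^0$, $\Sigma^+K^0\bar K^0$ | $pP^0P^0$, $\Sigma^+K^0P^0$, $pK^0\bar K^0$ | $pK^0P^0$, $\Sigma^+K^0K^0$ | 24 | 3 |
| 8. $\Xi_c^0\to B^0M^0M^0$ | $\Xi^0P^0P^0$, $Y^0\bar K^0P^0$, $\Xi^0K^0\bar K^0$, $n\bar K^0\bar K^0$ | $Y^0P^0P^0$, $n\bar K^0P^0$, $Y^0K^0\bar K^0$ | conjugates of CF | 18 | 3 |

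In this convention CP sends a pseudoscalar flavor matrix $M$ to $-M^T$, so that $K_{S,L}=(K^0\mp\bar K^0)/\sqrt2$. For one neutral kaon accompanied by hadrons $X$, one has

$$
\Gamma(XK_{S,L})=\tfrac12\left[\Gamma(XK^0)+\Gamma(X\bar K^0)\pm\Delta(X)\right].
\tag{3}
$$

For two neutral kaons, let $A_e$ and $A_o$ be the parts of the $K^0\bar K^0$ amplitude that are even and odd under the exchange of the kaon momenta. Let $A_{KK}$ be the $K^0K^0$ or $\bar K^0\bar K^0$ amplitude, of which at most one is allowed. Then $A_{SS,LL}=A_{KK}/2\mp A_e$ and $A_{SL}=A_o\pm A_{KK}/2$, which give

$$
\Gamma_{SS,LL}=\tfrac14\Gamma_{KK}+\tfrac12\Gamma_e\pm\tfrac12\Delta'(X),\qquad
\Gamma_{SL}=\tfrac12\Gamma_{KK}+\Gamma_o .
\tag{4}
$$

The differences $\Delta$ and $\Delta'$ are CF–DCS interference terms of order $t^2$.

Table I contains 108 widths. Splitting the seven $K^0\bar K^0$ widths into $\Gamma_e$ and $\Gamma_o$, and adding the 15 interference terms, gives 130 observables. They form 63 conjugate pairs and four self-conjugate observables.

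### The sum rules

The Cabibbo rotation is generated by $\sigma_2$, that is, by the Gell-Mann matrix $\lambda_7$ [19]. This is also the flavor matrix of $K_S$. Hence $R(\theta)$ leaves $K_S$ fixed, and commutes with the projector onto the states with exactly $n$ $K_S$ mesons.

Sum the widths over all initial and final states of one system with exactly $n$ $K_S$ mesons. The CS amplitudes do not interfere with the others, because they differ in strangeness by one unit. The sum therefore has the form

$$
\Gamma^{(n)}=\cos^4\theta_c\,(G_0+t^2G_1+t^4G_2),
\tag{5}
$$

where the $G_k$ depend on $\epsilon$ but not on $t$. The CF widths give $G_0$, the DCS widths give $G_2$, and the CS widths and interference terms give $G_1$.

At $\epsilon=0$, $R(\theta)$ is a symmetry of the strong interaction. By Eq. (2), $\Gamma^{(n)}$ is then independent of $\theta_c$. Thus $G_0+t^2G_1+t^4G_2=(1+t^2)^2G_0$, and $G_0+G_2-G_1$ vanishes at $\epsilon=0$.

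To remove the linear term we use the reflection argument of Ref. [17]. The rotation $R(\pi/2)$ interchanges $m_d$ and $m_s$, preserves $n$, and sends $(\sigma_-,\sigma_3,\sigma_+)$ to $-(\sigma_+,\sigma_3,\sigma_-)$. It follows that $G_0(\epsilon)=G_2(-\epsilon)$ and $G_1(\epsilon)=G_1(-\epsilon)$. So $G_0+G_2-G_1$ is even in $\epsilon$, and

$$
G_0+G_2=G_1+O(\epsilon^2)\qquad\text{for each }n .
\tag{6}
$$

Summing Eq. (6) over $n$ gives the master rule. The derivation holds for any charmed hadron and any number of final particles. It does not use the shape of the Dalitz plot or the value of $c_+/c_-$.

For a set $S$ of modes in one system, including the conjugate modes, define

$$
{\cal D}(S)=t^2\,\Gamma_{CF}(S)+t^{-2}\,\Gamma_{DCS}(S)-\Gamma_{CS}(S).
\tag{7}
$$

We label the sets by their neutral mesons, with $K$ standing for $K^0$ or $\bar K^0$, and with $KK$, $e$ and $o$ as in Eq. (4). Let $\Delta$ and $\Delta'$ without arguments denote the sums over the system. Inserting Eqs. (3) and (4) into Eq. (6), we obtain, up to $O(\epsilon^2)$,

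$$
\text{systems 1–3:}\qquad {\cal D}(\text{all})=0,
\tag{8}
$$

$$
\text{systems 4–6:}\qquad {\cal D}(K)=\Delta,\qquad{\cal D}(P^0)=-\Delta,
\tag{9}
$$

$$
\text{systems 7, 8:}\qquad
\begin{aligned}
\tfrac12{\cal D}(KK)+{\cal D}(e)&=\Delta',\\
{\cal D}(KP^0)+{\cal D}(KK)+2{\cal D}(o)&=\Delta,\\
{\cal D}(P^0P^0)+{\cal D}(e)-{\cal D}(o)&=-\Delta .
\end{aligned}
\tag{10}
$$

The first relation in Eq. (9) is the case $n=1$, and the first two in Eq. (10) are $n=2$ and $n=1$. The last relation in each is the sum over $n$ with weight $(-1)^n$. Altogether there are $3+6+6=15$ independent relations. By inspection, every nonzero combination of them contains both CF and CS widths.

### Bounds on the $K_S$–$K_L$ differences

Let $T(h,m)$ be the amplitude of system 4, 5 or 6 with a triplet meson, where $m$ is the Hermitian conjugate of its flavor matrix. We regard it as a vector in all the other variables. Three $U$-spin invariants can be formed from four triplets, so that at $\epsilon=0$

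$$
\langle T(h,m),T(h',m')\rangle=\kappa_1\,{\rm tr}(hm)^*\,{\rm tr}(h'm')+\kappa_2\,{\rm tr}(h^\dagger h')\,{\rm tr}(m^\dagger m')+\kappa_3\,{\rm tr}(h^\dagger m')\,{\rm tr}(m^\dagger h').
$$

In units of $2t^2\cos^4\theta_c$, this gives

$$
\Gamma_{CS}(K)=2\kappa_2,\qquad \Delta=\kappa_1+\kappa_3,\qquad \Gamma_{CS}(\pi_U)=\kappa_1+\kappa_2+\kappa_3 .
$$

Hence $\Delta+\frac12\Gamma_{CS}(K)=\Gamma_{CS}(\pi_U)$, which lies between 0 and $\Gamma_{CS}(P^0)$. Since $\Delta$, $\Gamma_{CS}(K)$ and $\Gamma_{CS}(P^0)$ are even in $\epsilon$, we have, up to $O(\epsilon^2)$,

$$
-\tfrac12\Gamma_{CS}(K)\le\Delta\le\Gamma_{CS}(P^0)-\tfrac12\Gamma_{CS}(K).
\tag{11}
$$

No DCS width enters Eq. (11). Eliminating $\Delta$ with Eq. (9) gives a form that needs no $K_L$ detection:

$$
\tfrac12\Gamma_{CS}(K)\le t^2\,\Gamma_{CF}(P^0)+t^{-2}\,\Gamma_{DCS}(P^0)\le\tfrac12\Gamma_{CS}(K)+\Gamma_{CS}(P^0).
\tag{12}
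$$

### Completeness

We say that a linear relation among the 130 observables follows from $SU(3)_f$ if it holds for arbitrary reduced amplitudes, with arbitrary dependence on the kinematics. We prove two statements:

- **(A)** In the $SU(3)_f$ limit, every relation is a combination of Eqs. (8)–(10) and the 63 equalities between conjugate CKM-free observables.
- **(B)** With first-order breaking, every relation is a combination of Eqs. (8)–(10).

To exclude other relations it suffices to use special amplitudes, so we set those of the $SU(3)_f$-singlet meson to zero. We integrate over half of the Dalitz plot and sum over both assignments of the mesons to the momenta. The final hadrons are then three distinguishable legs, with no constraint from Bose symmetry, and a relation must hold at each point.

Let $X_i$ be the conjugate $3\times3$ flavor matrix of leg $i$, let $u$ be the unit vector of the up quark, and extend $h$ by $hu=0$ and $u^Th=0$. The parent is the row vector $v=u^T,d^T,s^T$ for $\Xi_c^0,-\Xi_c^+,\Lambda_c^+$. The tensor $h\otimes u$ is traceless, so it contains only the two representations present in Eq. (1). For every permutation $(j,k,i)$ of the legs, the following are therefore allowed amplitudes:

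$$
\begin{aligned}
T^1_{jki}&=v\,hX_jX_kX_i\,u,& T^2_{jki}&=v\,X_jhX_kX_i\,u,& T^3_{jki}&=v\,X_jX_khX_i\,u,\\
T^4_{jki}&=(vX_jX_iu)\,{\rm tr}(hX_k),& T^5_{jki}&=(vX_iu)\,{\rm tr}(hX_jX_k),& T^6_{jki}&=(vu)\,{\rm tr}(hX_jX_kX_i).
\end{aligned}
\tag{13}
$$

Each leg is of one of four $U$-spin types:

- positive, $X=e\,u^T$, with $e$ a column in the $(d,s)$ space;
- negative, $X=uf$, with $f$ a row in that space;
- triplet, $X=m$, a traceless $2\times2$ matrix;
- singlet, $X={\rm diag}(-2,1,1)$.

For a neutral leg we write $(x,z)=(m,0)$ for a triplet and $(x,z)=(1,1)$ for a singlet. A *block* is the space of $U$-spin invariant amplitudes with fixed leg types. The blocks are as follows.

- $N_i$ (charged parent): leg $i$ is positive and the others are neutral. The amplitude is $v{\cal M}e_i$, and the dimension is 1, 2 or 4 for zero, one or two triplets.
- $C_k$ (charged parent): leg $k$ is negative and the others are positive. The dimension is 3.
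- $F_{ij}$ ($\Xi_c^0$): leg $i$ is positive and leg $j$ is negative. The amplitude is $f_j{\cal M}e_i$, and the dimension is 1 or 2 for a singlet or triplet third leg.
- $Z$ ($\Xi_c^0$): all legs are neutral. The dimension is 1, 1 or 3 for one, two or three triplets.

Substituting the leg types into Eq. (13) gives Table II.

**TABLE II.** All nonzero block components of Eq. (13). For $N$ and $F$ the matrix ${\cal M}$ is shown.

| | $\Lambda_c^+,\ \Xi_c^+$ | $\Xi_c^0$ |
|---|---|---|
| $T^1_{jki}$ | $N_i$: $hx_jx_k$; $N_k$: $-2z_ihx_j$; $N_j$: $4z_iz_kh$; $C_k$: $(vhe_j)(f_ke_i)$ | none |
| $T^2_{jki}$ | $N_i$: $x_jhx_k$; $N_k$: $-2z_ix_jh$ | $F_{ij}$: $hx_k$; $F_{kj}$: $-2z_ih$ |
| $T^3_{jki}$ | $N_i$: $x_jx_kh$; $C_k$: $(ve_j)(f_khe_i)$ | $F_{ij}$: $x_kh$; $F_{ik}$: $-2z_jh$ |
| $T^4_{jki}$ | $N_i$: $x_j{\rm tr}(hx_k)$; $N_j$: $-2z_i{\rm tr}(hx_k)$ | $F_{ij}$: ${\rm tr}(hx_k)$; $Z$: $4z_iz_j{\rm tr}(hx_k)$ |
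| $T^5_{jki}$ | $N_i$: ${\rm tr}(hx_jx_k)$; $C_k$: $(ve_i)(f_khe_j)$ | $F_{jk}$: $-2z_ih$; $Z$: $-2z_i{\rm tr}(hx_jx_k)$ |
| $T^6_{jki}$ | none | $F_{jk}$: $x_ih$; $F_{ki}$: $hx_j$; $F_{ji}$: $-2z_kh$; $Z$: ${\rm tr}(hx_jx_kx_i)$ |

A real combination of the observables defines a symmetric bilinear form $q$ on the real amplitudes. It has no cross terms between blocks, because the sums over $P^0$ and $Y^0$ can be done in the $U$-spin basis, and $K^0$ and $\bar K^0$ are of the same type.

**Step 1: reduction to $U$-spin.** We show that a block-diagonal form $q$ which vanishes on the span of Eq. (13) vanishes on every block. Each conclusion below holds for all permutations of the legs.

For $\Xi_c^0$, let $\ell=q(T^6_{123},\,\cdot\,)$. This functional vanishes on all the amplitudes in Eq. (13). The only block shared by $T^6_{123}$ and $T^3_{132}$ is $F_{23}$ with a singlet. Hence $q$ vanishes on all singlet $F$ blocks.

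Next, $T^2$ and $T^3$ give $\ell(hm)=\ell(mh)=0$, so $\ell$ vanishes on the triplet $F$ blocks. Then $T^4$, $T^5$ and $T^6$ show in turn that $\ell$ vanishes on the $Z$ blocks with one, two and three triplets. Here we use that the traces ${\rm tr}(hm_jm_km_i)$ span the last of these blocks. Thus $\ell=0$, and every block component of $T^6$ is a null vector of $q$. These components span all $F$ and $Z$ blocks, so $q$ vanishes there.

For the charged parents, let $\ell=q(T^1_{123},\,\cdot\,)$. We treat the blocks in order.

1. Let $\lambda_i=q(h,h)$ on $N_i$ with two singlets. Then $\ell(T^2_{321})=4(\lambda_1+\lambda_2)=0$. The permuted equations give $\lambda_1=\lambda_2=\lambda_3=0$, so $\ell$ vanishes on all of $N_1$.
2. On $N_3$ with leg 1 a singlet and leg 2 a triplet, $T^2_{231}$ and $T^4_{321}$ now give $\ell(m_2h)=\ell({\rm tr}(hm_2))=0$. These two amplitudes span the block. Hence $hm$ is a null vector of $q$ in every one-triplet block.
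3. On $N_3$ with two triplets, $T^2_{123}$, $T^2_{213}$, $T^4_{123}$ and $T^4_{213}$ show that $\ell$ vanishes on $m_1hm_2$, $m_2hm_1$, $m_1{\rm tr}(hm_2)$ and $m_2{\rm tr}(hm_1)$. These form a basis.
4. The components of $T^1_{123}$, $T^1_{321}$ and $T^3_{123}$ span the remaining block $C_2$, so $\ell=0$.

All block components of $T^1$ are therefore null vectors. They span 1, 1, 2 and 2 dimensions of the blocks of dimension 1, 2, 4 and 3. They vanish on the CF modes of $\Xi_c^+$, where $vh=0$. The same blocks contain 0, 1, 3 and 1 such modes, the three being two independent amplitudes and their sum. Counting dimensions, we find that $q$ is a combination of the squared CF amplitudes of $\Xi_c^+$.

For these modes,

$$
T^2_{jki}=(X_j)_{ds}(X_kX_i)_{du},\qquad T^3_{jki}=(X_jX_k)_{ds}(X_i)_{du}.
$$

Let $E_{qq'}$ denote the matrix units. Any $T^2$ with $j=1$ and any $T^3$ with $i=2$ overlap only for $X_1=E_{ds}$, $X_2=E_{du}$ and diagonal $X_3$. Let $c_1$ and $c_3$ be the coefficients in $q$ of this mode with $X_3={\rm diag}(-2,1,1)$ and $X_3=\sigma_3$, respectively. Then

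$$
q(T^2_{123},T^3_{132})=-2c_1,\qquad q(T^2_{132},T^3_{312})=c_1+c_3,
$$

so both coefficients vanish. The remaining modes are the permutations of $(E_{ds},E_{ds},E_{su})$ and $(E_{du},E_{us},E_{du})$. Their coefficients now equal $q(T^2_{123},T^2_{123})$ and $q(T^3_{123},T^3_{123})$, which are zero. Hence $q=0$.

**Step 2: the $U$-spin relations.** By Step 1, a relation holds separately in each system, for arbitrary $U$-spin amplitudes. After using the 63 equalities, we may take it to be even under conjugation. We subtract multiples of Eqs. (8)–(10) to remove $N_r$ chosen terms, and show that nothing is left. Overall signs and normalizations of amplitudes play no role and are dropped.

*Systems 1 and 2.* The general amplitude is $\alpha(vhe_1)(fe_2)+\beta(vhe_2)(fe_1)+\gamma(ve_1)(fhe_2)$. For $\Lambda_c^+$ it gives

| $\Sigma^+K^+K^-$ | $\Sigma^+K^+\pi^-$ | $pK^+\pi^-$ | $\Sigma^+\pi^+\pi^-$ | $pK^-\pi^+$ | $p\pi^+\pi^-$ | $pK^+K^-$ |
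|---|---|---|---|---|---|---|
| $\alpha$ | $\beta$ | $\gamma$ | $\alpha+\beta$ | $\beta+\gamma$ | $\alpha-\gamma$ | $\alpha+\beta+\gamma$ |

Once the last mode is removed, the six remaining squares are linearly independent. A relation in system 2 is a relation among the same seven squares, so it is also unique.

*Systems 3–5.* The triplet block is ${\cal M}=a\,hm+b\,mh$. Its $s$ row contains one mode of each conjugate pair:

| $(h,m)$ | $(\sigma_-,\sigma_+)$ | $(\sigma_+,\sigma_-)$ | $(\sigma_3,\sigma_-)$ | $(\sigma_-,\sigma_3)$ | $(\sigma_3,\sigma_3)$ |
|---|---|---|---|---|---|
| amplitude | $a$ | $b$ | $a-b$ | $a-b$ | $a+b$ |

Remove the fourth mode and, in systems 4 and 5, the interference term. The singlet block ${\cal M}\propto h$ contributes only to the last two modes, so the fifth has zero coefficient. The squares $a^2$, $b^2$ and $(a-b)^2$ are independent, so nothing is left.

*System 6.* Remove $Y^0\pi^+P^0$ and $\Delta(Y^0K^+)$. The preceding argument, applied to the blocks with at most one triplet, removes every mode containing $Y^0$ or $P^0$. With $m$ for the baryon and $m'$ for the meson, the two-triplet block is

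$$
{\cal M}=a_0\,{\rm tr}(hmm')+a_1\,h\,{\rm tr}(mm')+a_2\,m\,{\rm tr}(hm')+a_3\,m'\,{\rm tr}(hm).
$$

The remaining amplitudes are

| $n\pi^+\bar K^0$ | $\Xi^0\pi^+K^0$ | $n\pi^+K^0$ | $nK^+\bar K^0$ | $\Xi^0K^+K^0$ |
|---|---|---|---|---|
| $a_1+a_2$ | $a_1+a_3$ | $a_2+a_3$ | $a_1+a_0$ | $a_1-a_0$ |

The terms $a_0^2$ and $a_0a_1$ exclude the last two modes. The first three amplitudes are independent. So are their squares together with $\Delta(n\pi^+)\propto(a_1+a_2)(a_2+a_3)$.

*System 7.* The blocks are those of system 6, with $(n,\Xi^0,Y^0;\pi^+,K^+)$ replaced by $(K^0,\bar K^0,P^0;\Sigma^+,p)$. Remove $\Sigma^+P^0P^0$ and both interference terms. All modes with $P^0$ drop out as before. What remains are the even and odd parts of $\Sigma^+K^0\bar K^0$ and of $pK^0\bar K^0$, and the mode $\Sigma^+K^0K^0$. Their amplitudes are

$$
2a_1+a_2+a_3,\qquad a_2-a_3,\qquad a_1,\qquad a_0,\qquad a_2+a_3,
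\tag{14}
$$

whose squares are independent.

*System 8.* Remove $\Xi^0P^0P^0$ and both interference terms, and let $m_B$ refer to the baryon. The one-dimensional blocks ${\rm tr}(hm_B)$, ${\rm tr}(hm)$, ${\rm tr}(hm_Bm)$ and ${\rm tr}(hmm')$ remove in turn $Y^0P^0P^0$, $Y^0\bar K^0P^0$, $n\bar K^0P^0$ and the odd part of $Y^0K^0\bar K^0$. The last block is

$$
a_1\,{\rm tr}(hm_B)\,{\rm tr}(mm')+a_2\,{\rm tr}(hm)\,{\rm tr}(m_Bm')+a_3\,{\rm tr}(hm')\,{\rm tr}(m_Bm).
$$

For the even and odd parts of $\Xi^0K^0\bar K^0$, the even part of $Y^0K^0\bar K^0$, and $n\bar K^0\bar K^0$, it gives the amplitudes of Eq. (14) without $a_0$. This proves (A).

**Step 3: first-order breaking.** Suppose that a relation holds through first order. By (A), its conjugation-even part is a combination of Eqs. (8)–(10), which hold through first order. Its odd part $L$ must then hold by itself. We show that $L=0$.

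Hypercharge transforms like the mass spurion. Multiplying a symmetric amplitude by the hypercharge $y$ of the Hamiltonian, of the parent, or of one leg therefore gives an allowed first-order amplitude. The resulting change in $L$ is a block-diagonal form, so by Step 1 it vanishes on every block. We have $y=U_3+Q/2$, where $Q$ is constant on a block, and $L$ vanishes on each block at zeroth order. We may thus replace $y$ by $U_3$.

For the Hamiltonian, the parent or the final baryon, weighting $L$ by $U_3$ gives a conjugation-even relation among the observables. By Step 2 it is a combination of Eqs. (8)–(10), so it is zero unless it contains both CF and CS widths.

The weight for the Hamiltonian is zero on the CS modes and nonzero on the CF and DCS ones. Hence $L$ contains no CF or DCS widths. The other two weights then show that $L$ contains no term in which the parent or the final baryon has $U_3\ne0$.

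The only odd combination left is $\Gamma(\Xi_c^0\to Y^0K^+K^-)-\Gamma(\Xi_c^0\to Y^0\pi^+\pi^-)$. On a block where a given meson leg is positive, weighting by its $U_3$ turns this into a sum of squares, which does not vanish. Therefore $L=0$, and (B) follows.

## III. NUMERICAL RESULTS AND DISCUSSIONS

We use $t^2=0.0532$ and add experimental errors in quadrature, without correlations. No fit is involved.

None of systems 4–8 is fully measured yet, but Eq. (6) can be checked in $D^0\to M^0M^0$. There the last relation in Eq. (10) reads

$$
\sum_{P^0}\left[{\cal B}(K_SP^0)-{\cal B}(K_LP^0)\right]={\cal B}(P^0P^0)+2{\cal B}(K_SK_S).
\tag{15}
$$

The data [1] give $(4.8\pm0.6)\times10^{-3}$ on the left and $(5.8\pm0.3)\times10^{-3}$ on the right. The signs agree. The ratio, $0.82\pm0.12$, is similar to the value 0.84 for the master rule in $D^0\to M^+M^-$ [17].

For the baryons, the most practical new relation is ${\cal D}(P^0)=-\Delta$, because it contains no DCS width with a neutral kaon. In system 5, for example, it states that for $\Xi_c^0$

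$$
\begin{aligned}
&{\cal B}(\Sigma^-\pi^+K_S)-{\cal B}(\Sigma^-\pi^+K_L)+{\cal B}(\Xi^-K^+K_S)-{\cal B}(\Xi^-K^+K_L)\\
&\qquad={\cal B}(\Sigma^-\pi^+P^0)+{\cal B}(\Xi^-K^+P^0)-t^2{\cal B}(\Xi^-\pi^+P^0)-t^{-2}{\cal B}(\Sigma^-K^+P^0),
\end{aligned}
\tag{16}
$$

up to $O(\epsilon^2)$. All entries are total branching fractions, so no resonance has to be subtracted, and the absolute normalization cancels. The last relation in Eq. (10) is also measurable in principle, since $\Gamma_e-\Gamma_o=\Gamma_{SS}+\Gamma_{LL}-\Gamma_{SL}$.

In system 6, the $\Lambda_c^+$ and $\Xi_c^+$ contributions are equal in the symmetry limit. We can therefore make an estimate from the $\Lambda_c^+$ data in Table III, at the price of first-order corrections.

**TABLE III.** Branching fractions of $\Lambda_c^+$ in percent. The $n\pi^+\eta$ entry uses the measured ratio to $\Lambda\pi^+\eta$ listed in Ref. [10].

| CF mode | data | CS mode | data |
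|---|---|---|---|
| $\Lambda\pi^+\pi^0$ | $7.0\pm0.4$ [1] | $n\pi^+\pi^0$ | $0.64\pm0.09$ [21] |
| $\Sigma^0\pi^+\pi^0$ | $3.5\pm0.4$ [1] | $n\pi^+\eta$ | $0.29\pm0.06$ [10] |
| $\Lambda\pi^+\eta$ | $1.84\pm0.11$ [1] | $\Lambda K^+\pi^0$ | $0.15\pm0.03$ [22] |
| $\Sigma^0\pi^+\eta$ | $0.75\pm0.08$ [1] | $nK^+K_S$ | $0.04\pm0.02$ [23] |
| $\Xi^0K^+\pi^0$ | $0.78\pm0.17$ [20] | $\Lambda\pi^+K_S$ | $0.17\pm0.03$ [24] |

Let $\Delta_{\cal B}$ be ${\cal B}(XK_S)-{\cal B}(XK_L)$ summed over $X=n\pi^+$, $\Lambda K^+$ and $\Sigma^0K^+$. Let $r$ be the total branching fraction of the CS modes $\Lambda K^+\eta$, $\Sigma^0K^+\pi^0$, $\Sigma^0K^+\eta$ and $n\pi^+\eta'$, minus $t^2{\cal B}(\Lambda\pi^+\eta')$. Equations (9) and (11) give

$$
\Delta_{\cal B}+t^{-2}{\cal B}(nK^+P^0)=(0.34\pm0.12)\%+r,\qquad
\Delta_{\cal B}\ge-(0.21\pm0.04)\%-{\cal B}(\Sigma^0\pi^+K_S).
\tag{17}
$$

Together they imply

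$$
{\cal B}(\Lambda_c^+\to nK^+\pi^0)+{\cal B}(\Lambda_c^+\to nK^+\eta)\le(2.9\pm0.7)\times10^{-4}+t^2\left[r+{\cal B}(\Sigma^0\pi^+K_S)\right].
\tag{18}
$$

This can be compared with the direct limit ${\cal B}(\Lambda_c^+\to nK^+\pi^0)<7.1\times10^{-4}$ [20]. The errors in Eqs. (17) and (18) are experimental only. The first-order corrections may be as large as the central values, and they cancel once the $\Xi_c^+$ modes are added.

Statement (A) also clarifies two expectations discussed in Ref. [6]:

$$
{\cal B}(\Lambda_c^+\to n\pi^+\bar K^0)\simeq\tfrac12{\cal B}(\Lambda_c^+\to\Sigma^-\pi^+\pi^+),\qquad
{\cal B}(\Lambda_c^+\to pK^+\pi^-)\simeq t^4{\cal B}(\Lambda_c^+\to pK^-\pi^+).
$$

For the total widths, neither follows from $SU(3)_f$, even in the symmetry limit. Their failure is thus not by itself evidence of symmetry breaking.

Two limitations should be kept in mind. First, $O(\epsilon^2)$ gives the order of the correction but not its size, which may be large in systems with modes near or below threshold. Second, the completeness proof concerns linear relations with $P^0$ and $Y^0$ summed. It does not cover relations that resolve these states, such as the isospin equality $\Gamma(\Lambda_c^+\to\Sigma^+\pi^0\eta)=\Gamma(\Lambda_c^+\to\Sigma^0\pi^+\eta)$.

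## IV. CONCLUSIONS

We have shown that the second-order master sum rule for charm decays holds separately for each number of $K_S$ mesons. For ${\bf B_c}\to{\bf B_n}MM'$, this raises the number of relations free of first-order breaking from eight to fifteen. They hold with all partial waves, all resonances and the full tree-level Hamiltonian. We have proved that $SU(3)_f$ implies no further linear relation of this accuracy among the 130 observables. We have also bounded the $K_S$–$K_L$ differences by the CS widths alone. Measurements of $\Lambda_c^+\to n\pi^+K_L$, $Y^0K^+K_L$ and $nK^+P^0$ would test the new relations at lowest order, and the $\Xi_c$ modes would test them at second order.
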